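\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\st}{star}
\newcommand{\FF}{\mathcal F}
\newcommand{\frm}{\mathfrak m}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm-q}{Theorem}
\newtheorem*{quest-q}{Question}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Cohen--Macaulay symbolic powers of edge ideals]
{A short proof of the Cohen--Macaulay criterion for symbolic powers of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13F55, Secondary 13H10, 05B35}
\keywords{edge ideal, symbolic power, Cohen--Macaulay, Serre's condition, FLC, matroid}

\begin{abstract}
Let $I(G)\subseteq S$ be the edge ideal of a graph $G$. Rinaldo, Terai and
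Yoshida proved that $S/I(G)^{(\ell)}$ is Cohen--Macaulay for every $\ell$ when
$G$ is a disjoint union of complete graphs, and that otherwise it fails Serre's
condition $(S_2)$ for every $\ell\ge3$. We give a short proof which needs only
the primary decomposition and the depth lemma. One direction comes from a chain
of monomial ideals, and the other from a single colon ideal.

The same two arguments recover their criteria for Cohen--Macaulay ordinary
powers and for symbolic powers with (FLC), as well as the characterization of
matroids due to Minh--Trung, Varbaro and Terai--Trung.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $G$ be a finite simple graph on $V=\{x_1,\dots,x_n\}$, and let
$S=K[x_1,\dots,x_n]$ be a polynomial ring over a field $K$. The edge ideal of
$G$ is
\[
 I(G)=(x_ix_j : \{x_i,x_j\}\text{ is an edge of }G)\subseteq S.
\]
The subject of this note is the following theorem on its symbolic powers.

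\begin{thm-q}[Rinaldo--Terai--Yoshida \cite{RTY}; see Theorem \ref{main}]
For any graph $G$, these four conditions are equivalent.
\begin{enumerate}
\item All the rings $S/I(G)^{(\ell)}$, $\ell\ge1$, are Cohen--Macaulay.
\item At least one ring $S/I(G)^{(\ell)}$ with $\ell\ge3$ is Cohen--Macaulay.
\item At least one ring $S/I(G)^{(\ell)}$ with $\ell\ge3$ satisfies $(S_2)$.
\item Every connected component of $G$ is a complete graph.
\end{enumerate}
\end{thm-q}

The proof of $(4)\Rightarrow(1)$ in \cite{RTY} combines Takayama's formula, the
K\"unneth formula and an induction with Mayer--Vietoris sequences in simplicial
homology. The proof of $(3)\Rightarrow(4)$ polarizes $I(G)^{(\ell)}$, uses the
fact that $(S_2)$ survives polarization, and determines the facets of a link in
the resulting complex. The theorem has since been extended to all squarefree
monomial ideals.

\begin{thm-q}[Minh--Trung \cite{MT}, Varbaro \cite{Va}, Terai--Trung \cite{TT}]
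For the Stanley--Reisner ideal of a simplicial complex $\Delta$, each of the
conditions $(1)$, $(2)$, $(3)$ holds if and only if $\Delta$ is a matroid.
\end{thm-q}

The papers \cite{MT,TT} rely on Takayama's formula, and \cite{Va} on blowup
algebras. Lyle and Mantero \cite{LM} found an elementary proof, which goes
through polarization, vertex decomposability and a description of $(S_2)$ by
dual graphs. There are further routes to $(4)\Rightarrow(1)$. Bandari and
Soleyman Jahan \cite{BS} show that the Alexander dual of the polarization has
linear quotients, and Mantero and Nguyen \cite{MN} use liaison. For graphs one
can also apply the binomial expansion and depth formulas of H\`a, Nguyen, Trung
and Trung \cite{HNTT} for symbolic powers of sums of ideals. In the opposite
direction, H\`a and Minh \cite{HM} treat the related modules $I^{(r)}/I^{(q)}$
by a relative version of Takayama's formula. Each of these approaches transfers
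the problem to an auxiliary object or draws on a general theory.

\begin{quest-q}
Can both implications be read off from the primary decomposition
$I(G)^{(\ell)}=P_1^\ell\cap\dots\cap P_t^\ell$ itself?
\end{quest-q}

We show that they can. For $(4)\Rightarrow(1)$, we raise the exponents of the
primes $P_s$ one at a time. The factor obtained on raising the exponent of $P_s$
is a free $S/P_s$-module, because its monomials are described by lower bounds on
individual exponents (Lemma \ref{free}). For $(3)\Rightarrow(4)$, we take an
induced path $y-x-z$ and write $I(G)^{(\ell)}=A\cap B$, sorting the primes by
whether they contain $x$. At any minimal prime of $(A+B):x^{\ell-1}yz$, the ring
has depth one and dimension at least two (Lemma \ref{three}).

These two lemmas and the depth lemma make up the whole proof. It involves no
polarization, Alexander duality, simplicial homology or local cohomology, and no
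induction on the graph. We then use the same lemmas to recover the complete
intersection criterion and the (FLC) criterion of \cite{RTY} (Theorems
\ref{ordinary} and \ref{flc}), and the matroid theorem (Theorem \ref{matroid}).

The theorems are all known; the contribution of this note is the direct proof.
Several of its ideas have earlier sources. Filtrations with factors $S/P$ are
the algebraic counterpart of shellings \cite{Dr}, and their existence for
symbolic powers of matroids was proved, through polarization, in \cite{BS}. Ours
is an explicit one, modelled on the greedy algorithm and the lexicographic
shelling of a matroid (see \cite{Bj}). The passage through the quotients
$I^{(k)}/I^{(k+1)}$ occurs in \cite{HNTT}. The induced path is the obstruction
found in \cite{RTY}, the exponent vector $(\ell-1,1,1)$ is the one used in
\cite{HM}, and the exact sequence in Lemma \ref{three} is familiar from proofs
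of Hartshorne's connectedness theorem \cite{Ha}.

\section{Preliminaries}

\subsection{Edge ideals and simplicial complexes}
A simplicial complex $\Delta$ on $V$ is a nonempty family of subsets of $V$
closed under taking subsets. We allow variables that lie in no face. Let
$\FF(\Delta)$ be the set of facets. For $F\subseteq V$, let $P_F$ be the ideal
generated by the variables outside $F$, so that $S/P_F=K[F]$. The
Stanley--Reisner ideal of $\Delta$ is
$I_\Delta=\bigcap_{F\in\FF(\Delta)}P_F$. The independent sets of a graph $G$
form a complex $\Delta(G)$, and $I(G)=I_{\Delta(G)}$.

An \emph{induced path} $y-x-z$ consists of three distinct vertices such that $x$
is adjacent to $y$ and $z$, while $y$ and $z$ are not adjacent. A graph has no
such path exactly when the relation ``equal or adjacent'' is transitive, that
is, when all its components are complete.

\subsection{Symbolic powers}
The symbolic powers of $I_\Delta$ are
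\[
 I_\Delta^{(\ell)}=\bigcap_{F\in\FF(\Delta)}P_F^{\ell},
\]
and $P_F^\ell$ is $P_F$-primary for $\ell\ge1$. We put $P_F^k=S$ for $k\le0$.
For a monomial $m$, let $d_F(m)$ be its degree in the variables outside $F$.
Then
\begin{equation}\label{member}
 m\in P_F^k\iff d_F(m)\ge k,\qquad\quad P_F^k:m=P_F^{\,k-d_F(m)}.
\end{equation}
A monomial lies in a sum of monomial ideals only if it lies in one of them.
Hence $(A+B):m=(A:m)+(B:m)$ for monomial ideals $A$ and $B$.

\subsection{Depth and Serre's condition}
A ring $R$ satisfies $(S_2)$ if $\depth R_Q\ge\min\{2,\dim R_Q\}$ for every
prime $Q$. Cohen--Macaulay rings have this property. We use two cases of the
depth lemma \cite[Proposition 1.2.9]{BH}. Let $0\to L\to M\to N\to0$ be an exact
sequence of finitely generated modules, either over a Noetherian local ring or
graded over $S$, and let the zero module have infinite depth. Then:
\begin{enumerate}
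\item[(D1)] $\depth M\ge\min\{\depth L,\depth N\}$;
\item[(D2)] if $\depth M>0$ and $\depth N=0$, then $\depth L=1$.
\end{enumerate}

\section{Disjoint unions of complete graphs}

Let $V_1,\dots,V_r$ be disjoint nonempty subsets of $V$, which we call
\emph{blocks}. In this section $\Delta$ is the complex whose facets are obtained
by choosing one variable from each block, and $I=I_\Delta$. If the blocks cover
$V$, then $I$ is the edge ideal of the disjoint union of the complete graphs on
$V_1,\dots,V_r$. The aim of the section is the following.

\begin{thm}\label{cm}
The ring $S/I^{(\ell)}$ is Cohen--Macaulay for every $\ell\ge1$.
\end{thm}

List the facets as $F_1,\dots,F_t$ in nondecreasing order of the sum of the
indices of their variables. Write $P_s=P_{F_s}$ and $d_s=d_{F_s}$. Fix $k\ge0$,
and for $0\le s\le t$ put
\[
 J_s=P_1^{k+1}\cap\dots\cap P_s^{k+1}\cap P_{s+1}^{k}\cap\dots\cap P_t^{k}.
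\]
Thus $I^{(k)}=J_0\supseteq J_1\supseteq\dots\supseteq J_t=I^{(k+1)}$, and
$P_sJ_{s-1}\subseteq J_s$.

\begin{lemma}\label{free}
For $1\le s\le t$, the module $J_{s-1}/J_s$ is free of finite rank over
$S/P_s=K[F_s]$.
\end{lemma}

\begin{proof}
Let $m=x_1^{a_1}\cdots x_n^{a_n}$. Call the first facet in the list that
minimizes $d_F(m)$ the \emph{leading facet} of $m$. By \eqref{member},
\[
 m\in J_{s-1}\setminus J_s\iff
 d_s(m)=k\ \text{ and $F_s$ is the leading facet of $m$}.
\]
The leading facet takes from each block the variable with the largest exponent,
ties being broken in favor of the smallest index. So $F_s$ is the leading facet
if and only if
\begin{equation}\label{lead}
 a_i\ge a_j\ \text{ if } i<j,\qquad\quad a_i\ge a_j+1\ \text{ if } i>j,
\end{equation}
whenever $x_i\in F_s$ and $x_j\notin F_s$ lie in the same block.

Now fix the part $c$ of $m$ in the variables outside $F_s$. It is one of
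finitely many monomials of degree $k$. The conditions \eqref{lead} then merely
bound each exponent $a_i$ with $x_i\in F_s$ from below. Hence the monomials of
$J_{s-1}\setminus J_s$ with this part $c$ are exactly the products of a single
monomial $m_c$ with the monomials of $K[F_s]$. The $m_c$ therefore form a
$K[F_s]$-basis of $J_{s-1}/J_s$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{cm}$]
Join the chains for $k=0,1,\dots,\ell-1$. By Lemma \ref{free}, this gives a
finite filtration of $S/I^{(\ell)}$ whose nonzero factors have depth $r$. By
(D1), $\depth S/I^{(\ell)}\ge r=\dim S/I^{(\ell)}$.
\end{proof}

\begin{exam}
Let $G$ be the triangle, so that $F_s=\{x_s\}$ for $s=1,2,3$. The bases of the
six factors of $S/I(G)^{(2)}$ are as follows.
\[
\begin{array}{c|ccc}
 & \text{over }K[x_1] & \text{over }K[x_2] & \text{over }K[x_3]\\ \hline
 k=0 & 1 & x_2 & x_3\\
 k=1 & x_1x_2,\ x_1x_3 & x_1x_2^2,\ x_2x_3 & x_1x_3^2,\ x_2x_3^2
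\end{array}
\]
\end{exam}

\section{Failure of Serre's condition}

\subsection{Symbolic powers}
We turn to the converse of Theorem \ref{cm}.

\begin{thm}\label{notS2}
If some component of $G$ is not complete, then $S/I(G)^{(\ell)}$ fails $(S_2)$
for every $\ell\ge3$.
\end{thm}

The argument involves only three variables, and works for any complex.

\begin{lemma}\label{three}
Let $\Delta$ be a simplicial complex, and let $x,y,z$ be distinct variables with
\[
 \{x\},\,\{y,z\}\in\Delta,\qquad \{x,y\},\,\{x,z\}\notin\Delta.
\]
Let $\ell\ge3$ and $R=S/I_\Delta^{(\ell)}$. Then there are facets $F,F'$ such
that the prime $Q=P_F+P_{F'}$ satisfies $\depth R_Q=1<\dim R_Q$.
\end{lemma}

\begin{proof}
With $F$ running over the facets of $\Delta$, put
\[
 A=\bigcap_{x\in F}P_F^\ell,\qquad B=\bigcap_{x\notin F}P_F^\ell,\qquad
 u=x^{\ell-1}yz.
\]
If $x\in F$, then $y,z\notin F$ and $d_F(u)=2$. If $x\notin F$, then
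$d_F(u)\ge\ell-1$, with equality exactly when $y,z\in F$. So \eqref{member}
gives
\[
 (A+B):u=\bigcap_{x\in F}P_F^{\ell-2}\ +\bigcap_{y,z\in F'}P_{F'}.
\]
Both families of facets are nonempty and $\ell-2\ge1$. Thus this ideal is
proper, and it has a minimal prime $Q$. The prime $Q$ contains one $P_F$ with
$x\in F$ and one $P_{F'}$ with $y,z\in F'$, and by minimality $Q=P_F+P_{F'}$.
Since $y,z\in P_F\setminus P_{F'}$, the chain
$P_{F'}\subsetneq P_{F'}+(y)\subsetneq Q$ shows that $\dim R_Q\ge2$.

Localize at $Q$ the exact sequence
\[
 0\longrightarrow R\longrightarrow S/A\oplus S/B\longrightarrow S/(A+B)
 \longrightarrow0.
\]
The associated primes of the middle term are minimal primes of $I_\Delta$, so
$Q$ is not among them. On the other hand, $Q$ is associated to $S/((A+B):u)$,
which embeds in $S/(A+B)$ through multiplication by $u$. Now (D2) gives
$\depth R_Q=1$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{notS2}$]
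The graph has an induced path $y-x-z$. Apply Lemma \ref{three} to $\Delta(G)$.
\end{proof}

The main theorem follows.

\begin{thm}[{\cite[Theorem 3.6]{RTY}}]\label{main}
For any graph $G$ and any field $K$, these four conditions are equivalent.
\begin{enumerate}
\item All the rings $S/I(G)^{(\ell)}$, $\ell\ge1$, are Cohen--Macaulay.
\item At least one ring $S/I(G)^{(\ell)}$ with $\ell\ge3$ is Cohen--Macaulay.
\item At least one ring $S/I(G)^{(\ell)}$ with $\ell\ge3$ satisfies $(S_2)$.
\item Every connected component of $G$ is a complete graph.
\end{enumerate}
\end{thm}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are immediate. Theorem
\ref{notS2} gives $(3)\Rightarrow(4)$, and Theorem \ref{cm} gives
$(4)\Rightarrow(1)$.
\end{proof}

The rest of the note consists of applications.

\subsection{Ordinary powers}
The next result is deduced from Theorem \ref{main} in the same way as in
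\cite{RTY}.

\begin{thm}[{\cite[Theorem 3.8]{RTY}}]\label{ordinary}
Suppose that $\ell\ge3$ and that $S/I(G)^\ell$ is Cohen--Macaulay. Then $I(G)$
is a complete intersection.
\end{thm}

\begin{proof}
There are no embedded primes, so $I(G)^\ell=I(G)^{(\ell)}$, and the components
of $G$ are complete by Theorem \ref{main}. If $x,y,z$ formed a triangle, each
facet of $\Delta(G)$ would contain at most one of them, so that
$(xy)^{\ell-1}z\in I(G)^{(\ell)}$ by \eqref{member}. But this monomial has
degree $2\ell-1$, and so is not in $I(G)^\ell$. Hence the edges of $G$ are
pairwise disjoint.
\end{proof}

\subsection{The case of matroids}
For a face $W$ of $\Delta$, let $\st W$ be the complex whose facets are the
facets of $\Delta$ containing $W$. For any other facet $F$, the ideal $P_F$
contains a variable of $W$. Therefore
\begin{equation}\label{local}
 \bigl(I_\Delta^{(\ell)}\bigr)_Q=\bigl(I_{\st W}^{(\ell)}\bigr)_Q
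 \quad\text{for every prime $Q$ with } Q\cap W=\emptyset.
\end{equation}

\begin{cor}\label{star}
Let $W$ be a face of $\Delta$, and let $x,y,z\notin W$ be distinct variables
with
\[
 W\cup\{x\},\ W\cup\{y,z\}\in\Delta,\qquad
 W\cup\{x,y\},\ W\cup\{x,z\}\notin\Delta.
\]
Let $\ell\ge3$ and $R=S/I_\Delta^{(\ell)}$. Then $\depth R_Q=1<\dim R_Q$ for
some prime $Q$ with $Q\cap W=\emptyset$.
\end{cor}

\begin{proof}
Apply Lemma \ref{three} to $\st W$. The facets $F,F'$ contain $W$, so
\eqref{local} applies to $Q=P_F+P_{F'}$.
\end{proof}

We need two standard facts. First, $\Delta$ is a matroid if and only if there
are no $W,x,y,z$ as in Corollary \ref{star} \cite[Theorem 39.1]{Sch}. Second,
the facets of a matroid have equal size and obey the exchange axiom: for facets
$F,F'$ and $v\in F\setminus F'$, there is $v'\in F'\setminus F$ such that
$(F\setminus\{v\})\cup\{v'\}$ is a facet.

\begin{thm}[\cite{MT,Va,TT}]\label{matroid}
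If $\Delta$ is a matroid, then $S/I_\Delta^{(\ell)}$ is Cohen--Macaulay for all
$\ell\ge1$. Otherwise it fails $(S_2)$ for all $\ell\ge3$.
\end{thm}

\begin{proof}
The second assertion follows from Corollary \ref{star}. For the first, order the
facets and define $J_s$ and leading facets as in Section 2. Given a monomial
$m=x_1^{a_1}\cdots x_n^{a_n}$, write $x_i\succ x_j$ when $i\ne j$ and
\eqref{lead} holds. This is a total order on $V$. We claim that $F$ is the
leading facet of $m$ if and only if $x_i\succ x_j$ whenever $x_i\in F$,
$x_j\notin F$ and $(F\setminus\{x_i\})\cup\{x_j\}$ is a facet.

The leading facet has this property, since an exchange with $x_j\succ x_i$
either lowers $d_F(m)$, or preserves it and lowers the sum of the indices.
Suppose that two distinct facets $F,F'$ had the property. Let $x_i$ be the
smallest element of their symmetric difference with respect to $\succ$, say
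$x_i\in F$. The exchange axiom replaces $x_i$ by some $x_j\in F'\setminus F$,
and $x_j\succ x_i$, a contradiction. This proves the claim.

So the leading facet is again described by inequalities \eqref{lead} with
$x_i\in F$ and $x_j\notin F$, for a set of pairs independent of $m$. The
remainder of the proofs of Lemma \ref{free} and Theorem \ref{cm} applies
unchanged.
\end{proof}

\section{Symbolic powers with finite local cohomology}

Let $\frm=(x_1,\dots,x_n)$. A graded quotient $R$ of $S$ has (FLC) if
$H^i_\frm(R)$ has finite length for all $i<\dim R$. When $R$ is equidimensional,
this holds if and only if $R_Q$ is Cohen--Macaulay for every prime $Q\ne\frm$
(see \cite{CST}). With this description, the second main theorem of \cite{RTY}
also follows from Theorem \ref{cm} and Lemma \ref{three}.

\begin{thm}[{\cite[Theorem 4.7]{RTY}}]\label{flc}
Assume that all facets of $\Delta=\Delta(G)$ have the same size $d\ge3$. Then
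these three conditions are equivalent.
\begin{enumerate}
\item All the rings $S/I(G)^{(\ell)}$, $\ell\ge1$, have {\rm(FLC)}.
\item At least one ring $S/I(G)^{(\ell)}$ with $\ell\ge3$ has {\rm(FLC)}.
\item Each connected component of $\Delta$ is $\Delta(H)$ for a disjoint union
$H$ of $d$ complete graphs.
\end{enumerate}
\end{thm}

\begin{proof}
$(3)\Rightarrow(1)$: Let $Q\neq\frm$ be a prime, and choose a variable
$w\notin Q$. Let $\Gamma$ be the component of $\Delta$ containing $w$, regarded
as a complex on $V$. The star of $\{w\}$ is the same in $\Gamma$ and in
$\Delta$. By \eqref{local}, $(S/I(G)^{(\ell)})_Q=(S/I_\Gamma^{(\ell)})_Q$, which
is Cohen--Macaulay by Theorem \ref{cm}.

$(1)\Rightarrow(2)$ is immediate.

$(2)\Rightarrow(3)$: Adjacency below always refers to $G$. Corollary \ref{star}
with $W=\{w\}$ shows:
\begin{enumerate}
\item[$(*)$] if $y-x-z$ is an induced path, then every other vertex $w$ is
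adjacent to at least one of $x,y,z$.
\end{enumerate}
Fix a facet $F$, and let $U\supseteq F$ be the set of vertices with at most one
neighbor in $F$. Let $x\notin U$. It has two neighbors $y,z\in F$, so by $(*)$
it is adjacent to all of $F$. Next let $w\in U$. Since $d\ge3$, there are two
vertices $y',z'\in F\setminus\{w\}$ not adjacent to $w$. Applying $(*)$ to
$y'-x-z'$, we see that $w$ is adjacent to $x$. Hence no face of $\Delta$ meets
both $U$ and its complement, and the component of $\Delta$ containing $F$ has
all its vertices in $U$.

For any induced path $y-x-z$, choose a facet $F\supseteq\{y,z\}$. Then
$x\notin U$, so $x$ and $y$ lie in different components of $\Delta$. Thus the
subgraph $H$ induced on the vertices of one component has no induced path on
three vertices, and is a disjoint union of complete graphs. That component is
$\Delta(H)$, and its facets have size $d$, so there are $d$ complete graphs.
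\end{proof}

\begin{thebibliography}{HNTT}

\bibitem[BS]{BS}
S. Bandari and A. Soleyman Jahan,
\emph{The cleanness of (symbolic) powers of Stanley--Reisner ideals},
arXiv:1505.00634.

\bibitem[Bj]{Bj}
A. Bj\"orner,
\emph{The homology and shellability of matroids and geometric lattices},
in: Matroid Applications, Cambridge Univ. Press, 1992, 226--283.

\bibitem[BH]{BH}
W. Bruns and J. Herzog,
\emph{Cohen--Macaulay Rings}, revised ed., Cambridge Univ. Press, 1998.

\bibitem[CST]{CST}
N. T. Cuong, P. Schenzel and N. V. Trung,
\emph{Verallgemeinerte Cohen--Macaulay-Moduln},
Math. Nachr. \textbf{85} (1978), 57--73.

\bibitem[Dr]{Dr}
A. Dress,
\emph{A new algebraic criterion for shellability},
Beitr\"age Algebra Geom. \textbf{34} (1993), 45--55.

\bibitem[HM]{HM}
T. H. H\`a and N. C. Minh,
\emph{Cohen--Macaulay higher conormal and K\"ahler differential modules of
squarefree monomial ideals}, arXiv:2609.18071.

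\bibitem[HNTT]{HNTT}
H. T. H\`a, H. D. Nguyen, N. V. Trung and T. N. Trung,
\emph{Symbolic powers of sums of ideals},
Math. Z. \textbf{294} (2020), 1499--1520.

\bibitem[Ha]{Ha}
R. Hartshorne,
\emph{Complete intersections and connectedness},
Amer. J. Math. \textbf{84} (1962), 497--508.

\bibitem[LM]{LM}
J. Lyle and P. Mantero,
\emph{Ordinary and symbolic powers of matroids via polarization},
arXiv:2505.17398.

\bibitem[MN]{MN}
P. Mantero and V. Nguyen,
\emph{Slightly mixed symbolic powers of matroids are locally glicci},
arXiv:2510.19018.

\bibitem[MT]{MT}
N. C. Minh and N. V. Trung,
\emph{Cohen--Macaulayness of monomial ideals and symbolic powers of
Stanley--Reisner ideals}, Adv. Math. \textbf{226} (2011), 1285--1306.

\bibitem[RTY]{RTY}
G. Rinaldo, N. Terai and K. Yoshida,
\emph{Cohen--Macaulayness for symbolic power ideals of edge ideals},
J. Algebra \textbf{347} (2011), 1--22; arXiv:1203.1967.

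\bibitem[Sch]{Sch}
A. Schrijver,
\emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem[TT]{TT}
N. Terai and N. V. Trung,
\emph{Cohen--Macaulayness of large powers of Stanley--Reisner ideals},
Adv. Math. \textbf{229} (2012), 711--730.

\bibitem[Va]{Va}
M. Varbaro,
\emph{Symbolic powers and matroids},
Proc. Amer. Math. Soc. \textbf{139} (2011), 2357--2366.

\end{thebibliography}

\end{document}
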